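# The massless spin-boson model: the optimal disc of analyticity, and analyticity up to the phase transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abdesselam proved that the ground state energy of the massless spin-boson model is analytic in the squared coupling $\alpha$ for $|\alpha|<[32\sqrt e\max(\|h\|_\infty,\|h\|_1)]^{-1}$, where $h$ is the interaction of the associated Ising model. We prove analyticity of the energy and of the ground state for $|\alpha|<1/\|h\|_1$, and show that the constant $1$ is optimal. We then prove that both are real analytic on the whole open interval of couplings for which a ground state exists. The endpoint of this interval is the critical point of the Ising model.

## 1. Setting and results

Let $\omega:\mathbb R^d\to[0,\infty)$ be even and positive almost everywhere. Let $v\ne0$ satisfy $v,\ \omega^{-1/2}v\in L^2(\mathbb R^d)$. On $\mathbb C^2\otimes\mathcal F$, with $\mathcal F$ the bosonic Fock space, consider
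$$H_\lambda=\sigma_z+1+d\Gamma(\omega)+\lambda\,\sigma_x\big(a^*(v)+a(v)\big).$$
Let $\Omega$ be the normalized ground state of $H_0$. For real $\lambda$ put $E(\lambda)=\inf\operatorname{spec}H_\lambda$. Define
$$h(t)=\int|v(k)|^2e^{-|t|\omega(k)}\,dk .$$
This function is positive, bounded, continuous, integrable, and decreasing in $|t|$. In particular,
$$|t|\,h(t)\le\tfrac12\|h\|_1. \tag{1}$$

Let $(X_t)_{t\in\mathbb R}$ be the stationary $\pm1$-valued Markov process that flips at rate one, and set
$$Z_T(\alpha)=\mathbb E\exp\Big(\frac\alpha2\int_0^T\!\!\int_0^Th(t-s)X_sX_t\,ds\,dt\Big).$$
The couplings are related by $\alpha=\lambda^2$. Our $h$, $\alpha$ and $Z_T$ are those of [1], where $v=f/\sqrt\omega$ and the coupling constant is $4\pi$ times our $\lambda$.

### Previously known results

* Abdesselam [1] proved that $\lim_T T^{-1}\log Z_T(\alpha)$ is analytic for
$$|\alpha|<\big[32\sqrt e\,\max(\|h\|_\infty,\|h\|_1)\big]^{-1}.$$
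To my knowledge, this is still the best explicit radius for the massless model.
* Hasler and Herbst [2] proved existence and analyticity of the ground state and its energy for sufficiently small coupling. Another existence proof is in [3].
* Hasler, Hinrichs and Siebert [4, 5] deduced existence of a ground state from a bound on the magnetic susceptibility. In the form stated in [6, §2.3], under mild assumptions on $\omega$, this gives existence for $\lambda^2\|h\|_1<2/5$. It does not give analyticity.
* Betz, Hinrichs, Kraft and Polzer [6] proved that there is $\lambda_0\in[0,\infty]$ such that a ground state exists for $|\lambda|<\lambda_0$ and none exists for $|\lambda|>\lambda_0$. They showed that $\lambda_0<\infty$ if $h(t)\ge c/(1+t^2)$, which covers the physical massless case. They left open whether the susceptibility criterion is sharp.

For finite-range lattice Ising models, analyticity up to the critical point is due to Ott [7]. Here the model lives on the continuum, and $h$ has no prescribed decay beyond integrability.

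### New results

**Theorem 1 (the optimal disc).**

**(a)** Let $h$ be any even function in $L^1(\mathbb R;\mathbb C)$. If $|\alpha|\,\|h\|_1<1$, then $Z_T(\alpha)\ne0$ for all $T$, and
$$\lim_{T\to\infty}\frac1T\log Z_T(\alpha)=\sum_{n\ge1}c_n(h)\alpha^n,\qquad |c_n(h)|\le\frac{\min(\|h\|_1,\|h\|_\infty)\,\|h\|_1^{n-1}}{2n}.$$
The coefficients are given explicitly in (7).

**(b)** For the spin-boson model, $E$ extends holomorphically to the disc $|\lambda|^2\|h\|_1<1$, where it equals $-\sum c_n(h)\lambda^{2n}$. On this disc there is a holomorphic vector $\Psi(\lambda)$ with
$$H_\lambda\Psi(\lambda)=E(\lambda)\Psi(\lambda),\qquad\langle\Omega,\Psi(\lambda)\rangle=1. \tag{2}$$

**(c)** Let $R(h)$ be the radius of convergence of $\sum c_n(h)\alpha^n$. Then
$$\inf R(h)\,\|h\|_1=1,$$
where the infimum runs over the models with $d=3$, $\omega(k)=|k|$ and $v=f/\sqrt\omega$, with $f$ bounded, compactly supported, and equal to a positive constant near $0$.

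Thus the radius in [1] is enlarged by a factor of at least $32\sqrt e>52$, and its dependence on $\|h\|_\infty$ is removed. For the example $f=\mathbf 1_{\{|k|\le1\}}$, the radius in the coupling constant of [1] grows from about $0.34$ to $\sqrt{2\pi}\approx2.51$.

The second theorem has no smallness assumption. For a bounded interval $I$ and $\alpha,\mu\ge0$, let $\langle\cdot\rangle_{I,\alpha,\mu}$ denote the law of $X$ reweighted by
$$\exp\Big(\frac\alpha2\iint_{I^2}h(t-s)X_sX_t\,ds\,dt+\mu\int_IX_t\,dt\Big).$$
Put
$$m(\alpha,\mu)=\sup_I\langle X_0\rangle_{I,\alpha,\mu},\qquad G_{\alpha,\mu}(t)=\sup_I\langle X_0X_t\rangle_{I,\alpha,\mu},$$
$$m^*(\alpha)=\lim_{\mu\downarrow0}m(\alpha,\mu),\qquad\alpha_c=\inf\{\alpha\ge0:m^*(\alpha)>0\}\in[0,\infty].$$

**Theorem 2 (the whole subcritical interval).**

**(a)** The functions $E$ and $\Psi$ extend holomorphically to a complex neighbourhood of $(-\sqrt{\alpha_c},\sqrt{\alpha_c})$ and satisfy (2) there. On this interval they are the ground state energy and a ground state. Moreover, $\int G_{\alpha,0}(t)\,dt<\infty$ for $\alpha<\alpha_c$.

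**(b)** If $\lambda$ is real and $\lambda^2>\alpha_c$, then $\operatorname{ess\,inf}_tG_{\lambda^2,0}(t)>0$, and $H_\lambda$ has no ground state.

Consequently $\lambda_0^2=\alpha_c\ge1/\|h\|_1$, and **the ground state and its energy are real analytic on all of $(-\lambda_0,\lambda_0)$.** The thresholds for existence of a ground state, finite susceptibility and spontaneous magnetization coincide. We make no claim about the behaviour at $|\lambda|=\lambda_0$.

### Methods and credit

Theorem 1 rests on a pointwise Gaussian bound for cumulants, which we prove with even subgraphs and non-backtracking walks. Walk bounds for Ising correlations go back to Fisher [8]. Patel, Regts and Stam [9] used even subgraphs to obtain a nearly optimal zero-free disc on graphs of bounded degree. Graphs of degree three and non-backtracking matrices are also used, for sampling, in [10].

Theorem 2 uses a discretization as in [11, 6], Hutchcroft's ghost-field argument [12], an iteration in the style of Menshikov [13], and an idea of Lebowitz [14]. We exclude complex zeros by combining an induction on ratios, as in Dobrushin [15], with a disagreement coupling [16]. Shao and Shi [17] prove a related passage from couplings to zero-freeness on graphs of bounded degree.

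## 2. Standard facts and a criterion

For a symmetric $J\in L^1(\mathbb R^2;\mathbb C)$ write
$$Z[J]=\mathbb E\exp\Big(\frac12\iint J(s,t)X_sX_t\,ds\,dt\Big).$$
Given $\lambda\in\mathbb C$ and $T>0$, let $\lambda(t)$ equal $\bar\lambda$ on $(-T,0]$, $\lambda$ on $(0,T]$, and $0$ elsewhere. Put $J_\lambda(s,t)=\lambda(s)\lambda(t)h(t-s)$.

Call a pair $(s,t)$ *crossing* if exactly one of $s,t$ is positive. Let $J'_\lambda$ be $J_\lambda$ with its values on crossing pairs set to zero. The jumps of $X$ on the two half-lines are independent, so $Z[J'_\lambda]=|Z_T(\lambda^2)|^2$.

We use the following known facts.

**(F1) Feynman–Kac–Nelson formula** ([5, §2.2], [6, §3]). The $H_\lambda$ form an entire family of m-sectorial operators with $H_\lambda^*=H_{\bar\lambda}$, so $e^{-TH_\lambda}$ is entire in $\lambda$ [18]. We have
$$\langle\Omega,e^{-TH_\lambda}\Omega\rangle=Z_T(\lambda^2),\qquad\|e^{-TH_\lambda}\Omega\|^2=Z[J_\lambda].$$
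For the second identity, one applies the formula with a separate real coupling on each half of the time interval, and continues analytically in both couplings. For real $\lambda$ and $t\ge0$,
$$\langle X_0X_t\rangle_{[-T,T+t],\lambda^2,0}=\frac{\langle e^{-TH_\lambda}\Omega,\ \sigma_xe^{-tH_\lambda}\sigma_x\,e^{-TH_\lambda}\Omega\rangle}{Z_{2T+t}(\lambda^2)}.$$

**(F2) Ground states** ([5, §2.3], [6, §§2.3, 3]). Let $\lambda$ be real, and let $P_\lambda$ project onto $\ker(H_\lambda-E(\lambda))$. Then
$$E(\lambda)=-\lim_{T\to\infty}\frac1T\log Z_T(\lambda^2),\qquad\|P_\lambda\Omega\|^2=\lim_{T\to\infty}\frac{Z_T(\lambda^2)^2}{Z_{2T}(\lambda^2)}.$$
A ground state, if it exists, is unique up to a scalar and is not orthogonal to $\Omega$.

**(F3) Griffiths inequalities.** Reweight $X$ by a nonnegative pair interaction and a nonnegative field, both bounded, piecewise continuous and compactly supported. Then products of spins have nonnegative expectations and covariances, and their expectations increase with the interaction and the field. This follows from the discrete inequalities by Riemann sums; see [6, §3]. In particular, the suprema defining $m$ and $G$ are increasing limits as $I\uparrow\mathbb R$.

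Whenever $Z_T(\lambda^2)\neq0$, define $\Psi_T(\lambda)=e^{-TH_\lambda}\Omega/Z_T(\lambda^2)$. By (F1),
$$\|\Psi_T(\lambda)\|^2=Z[J_\lambda]/Z[J'_\lambda]. \tag{3}$$

**Lemma 3.** Let $D$ be an open disc centred on the real axis. Suppose that $Z_T(\lambda^2)\ne0$ on $D$ for all $T$, and that $\sup_T\|\Psi_T\|$ is locally bounded on $D$. Then $-T^{-1}\log Z_T(\lambda^2)$ and $\Psi_T(\lambda)$ converge locally uniformly on $D$ to holomorphic functions $E,\Psi$ satisfying (2). For real $\lambda\in D$, these are the ground state energy and a ground state.

*Proof.* Take the logarithm that is real on the real axis. We have
$$T^{-1}\operatorname{Re}\log Z_T(\lambda^2)\le|\lambda|^2\|h\|_1/2,$$
and $T^{-1}\log Z_T(\lambda^2)$ converges for real $\lambda$ by (F2). The Borel–Carathéodory inequality and Vitali's theorem give convergence on $D$.

For real $\lambda\in D$, the quantity $\|\Psi_T\|^2=Z_{2T}/Z_T^2$ is bounded, so $P_\lambda\Omega\ne0$ by (F2). The spectral theorem gives $\Psi_T\to P_\lambda\Omega/\|P_\lambda\Omega\|^2$. The vector-valued Vitali theorem gives convergence on $D$.

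For $\varphi$ in the domain of $H_0$, the identity $\langle H_{\bar\lambda}\varphi,\Psi(\lambda)\rangle=E(\lambda)\langle\varphi,\Psi(\lambda)\rangle$ holds for real $\lambda\in D$, hence on all of $D$. Together with $\langle\Omega,\Psi_T\rangle=1$, this proves (2). ∎

## 3. Gaussian domination of cumulants

Let $\Lambda$ be a finite multigraph without loops, with an indeterminate $x_e$ for each edge. For an edge set $F$, let $\partial F$ be its set of vertices of odd degree. Define the formal power series
$$P_\Lambda^A=\sum_{F:\,\partial F=A}\ \prod_{e\in F}x_e,\qquad U_\Lambda(a,b)=P_\Lambda^{\{a\}\triangle\{b\}}\big/P_\Lambda^{\emptyset}.$$

A walk is *non-backtracking* if it never uses the same edge twice in succession. Let $W_\Lambda(a,b)$ be the sum, over non-backtracking walks from $a$ to $b$, of the product of the $x_e$ along the walk. The empty walk is included when $a=b$.

Write $U\ll W$ if each coefficient of $U$ is bounded in absolute value by the corresponding coefficient of $W$. This relation is preserved by sums and products.

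**Lemma 4.** If $\Lambda$ has maximum degree at most $3$ and $\deg a\le2$, then $U_\Lambda(a,b)\ll W_\Lambda(a,b)$ for every $b$.

*Proof.* We use induction on the number of edges. The claim is clear if $a=b$ or if $a$ is isolated.

Let $a\ne b$. Since $\deg a\le2$, a set $F$ with $\partial F=\{a,b\}$ contains exactly one edge $e=aa'$ at $a$. Hence
$$P_\Lambda^{\{a,b\}}=\sum_{e=aa'}x_eP_{\Lambda-e}^{\{a'\}\triangle\{b\}}.$$
For each such $e$ we also have $P_\Lambda^\emptyset=P_{\Lambda-e}^\emptyset+x_eP_{\Lambda-e}^{\{a',a\}}$. The vertex $a'$ has degree at most $2$ in $\Lambda-e$, so the induction hypothesis gives
$$U_\Lambda(a,b)=\sum_{e=aa'}\frac{x_eU_{\Lambda-e}(a',b)}{1+x_eU_{\Lambda-e}(a',a)}\ \ll\ \sum_{e=aa'}\sum_{k\ge0}\big(x_eW_{\Lambda-e}(a',a)\big)^k\,x_eW_{\Lambda-e}(a',b).$$

The right side enumerates walks of the form
$$e\,\gamma_1\,e\,\gamma_2\cdots e\,\gamma_k\,e\,\gamma .$$
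Here the $\gamma_i$ are non-backtracking walks from $a'$ to $a$ in $\Lambda-e$, and $\gamma$ is one from $a'$ to $b$. Each $\gamma_i$ is nonempty and all the pieces avoid $e$, so the concatenation is non-backtracking in $\Lambda$.

The concatenation determines $e$ as its first edge, and it determines the pieces by cutting at the occurrences of $e$. So no walk is counted twice, and the right side is $\ll W_\Lambda(a,b)$. ∎

Put $g(t)=e^{-2|t|}$, so that $\|g\|_1=\|g\|_\infty=1$. Let $\kappa_n(s_1,t_1,\dots,s_n,t_n)$ be the joint cumulant of the $n$ random variables $X_{s_i}X_{t_i}$.

**Proposition 5.** For distinct times,
$$|\kappa_n|\le\sum g(t_1-s_2')\,g(t_2'-s_3')\cdots g(t_n'-s_1). \tag{4}$$
The sum runs over the $2^{n-1}(n-1)!$ ways to order and orient the pairs $\{s_i,t_i\}$, $2\le i\le n$, as $(s_2',t_2'),\dots,(s_n',t_n')$. For $n=1$ the right side is $g(t_1-s_1)$.

The right side of (4) is the same cumulant for the centred Gaussian process with covariance $g$.

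*Proof.* Build a multigraph $\Lambda$ on the $2n$ times. Join consecutive times $u<u'$ by a path edge of weight $g(u'-u)$. Join $s_i$ to $t_i$ by a further edge $e_i$ of weight $z_i$. All degrees are at most $3$.

For $u_1<\dots<u_{2k}$, independence of the jumps in disjoint intervals gives
$$\mathbb E[X_{u_1}\cdots X_{u_{2k}}]=\prod_{j=1}^kg(u_{2j}-u_{2j-1}).$$
This is the weight of the unique set of path edges with boundary $\{u_1,\dots,u_{2k}\}$. Therefore
$$\mathbb E\prod_{i=1}^n(1+z_iX_{s_i}X_{t_i})=P_\Lambda^\emptyset=P_{\Lambda-e_1}^\emptyset\,\big(1+z_1U_{\Lambda-e_1}(t_1,s_1)\big).$$

The cumulant is the coefficient of $z_1\cdots z_n$ in the logarithm of the left side. It therefore equals the coefficient of $z_2\cdots z_n$ in $U_{\Lambda-e_1}(t_1,s_1)$. This coefficient is a polynomial in the path weights, because $P^\emptyset_{\Lambda-e_1}=1$ when all $z_i$ vanish. So we may apply Lemma 4 and then substitute the positive path weights.

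It follows that $|\kappa_n|$ is at most the total path weight of the non-backtracking walks from $t_1$ to $s_1$ in $\Lambda-e_1$ that use each of $e_2,\dots,e_n$ exactly once. Each stretch of such a walk along the path is monotone. The walk is thus determined by the order and orientation in which it crosses $e_2,\dots,e_n$, and its path weight is the corresponding term of (4). ∎

## 4. Proof of Theorem 1(a) and (b)

Let $k_n=g*(|h|*g)^{*(n-1)}$, with $k_1=g$. Young's inequality gives $\|k_n\|_1,\|k_n\|_\infty\le\|h\|_1^{n-1}$. Integrating (4) and using that $h$ is even, we obtain
$$\int|\kappa_n|\prod_{i=2}^n|h(t_i-s_i)|\,ds_i\,dt_i\le2^{n-1}(n-1)!\;k_n(t_1-s_1). \tag{5}$$

By multilinearity of cumulants, the Taylor series of $\log Z[zJ]$ at $z=0$ is $\sum_{n\ge1}z^nL_n(J)$, where
$$L_n(J)=\frac1{2^nn!}\int\kappa_n\prod_{i=1}^nJ(s_i,t_i)\,ds_i\,dt_i .$$
Suppose that $J$ is supported in $I^2$ and that $|J(s,t)|\le|\alpha|\,|h(t-s)|$. Then (5) gives
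$$|L_n(J)|\le|I|\,\frac{|\alpha|^n}{2n}\int|h|\,k_n\le|I|\,\frac{|\alpha|^n}{2n}\min(\|h\|_1,\|h\|_\infty)\,\|h\|_1^{n-1}.$$
If $|\alpha|\|h\|_1<1$, the Taylor series has radius greater than $1$. Since $Z[zJ]$ is entire in $z$, the identity theorem yields
$$Z[J]=\exp\sum_{n\ge1}L_n(J)\ne0. \tag{6}$$

**Part (a).** Take $J(s,t)=\alpha h(t-s)$ on $[0,T]^2$. By translation invariance, (5) and dominated convergence, $L_n(J)/T\to c_n(h)\alpha^n$, where
$$c_n(h)=\frac1{2^nn!}\int_{\mathbb R^{2n-1}}\Big[\kappa_n\prod_{i=1}^nh(t_i-s_i)\Big]_{s_1=0}dt_1\prod_{i=2}^nds_i\,dt_i . \tag{7}$$
The bound on $L_n(J)/T$ is summable and independent of $T$. This proves (a).

**Part (b).** Let $q=|\lambda|^2\|h\|_1<1$. Formula (6) applies to both $J_\lambda$ and $J'_\lambda$. The integrands of $L_n(J_\lambda)$ and $L_n(J_\lambda')$ differ only when at least one of the $n$ pairs is crossing. By symmetry in the pairs, (5) and (1),
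$$|L_n(J_\lambda)-L_n(J_\lambda')|\le\frac{|\lambda|^{2n}}2\iint_{st<0}h(t-s)k_n(t-s)\,ds\,dt=\frac{|\lambda|^{2n}}2\int|t|\,h(t)k_n(t)\,dt\le\frac{q^n}4 .$$
By (3), $\|\Psi_T(\lambda)\|^2\le\exp\big(q/(4-4q)\big)$ for all $T$. Lemma 3 now gives (b). ∎

## 5. Proof of Theorem 1(c)

Part (a) shows that the infimum is at least $1$. Fix $r>1$. We first find a one-mode model with radius less than $r$, and then perturb it into a massless model.

**Step 1: one mode.** For $\nu>0$ let $h_\nu(t)=\frac\nu2e^{-\nu|t|}$, so that $\|h_\nu\|_1=1$. This kernel comes from $\omega\equiv\nu$ and $\|v\|^2=\nu/2$. After discarding the uncoupled modes, the Hamiltonian is
$$H^\nu_\lambda=\sigma_z+1+\nu a^*a+\lambda\sqrt{\nu/2}\,\sigma_x(a+a^*).$$

*We claim that $R(h_\nu)<r$ for some $\nu$.* Suppose not. Then $\mathsf e_\nu(\alpha)=-\sum c_n(h_\nu)\alpha^n$ is holomorphic on $|\alpha|<r$ for every $\nu$.

For real $\lambda$, the lowest eigenvalue of $H_\lambda^\nu$ is isolated and simple, hence real analytic. It therefore equals $\mathsf e_\nu(\lambda^2)$ for all real $\lambda$ with $\lambda^2<r$. Write
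$$H^\nu_\lambda-\mathsf e_\nu(\lambda^2)=(1+B(\lambda))(H_0^\nu+1).$$
The operator $B(\lambda)$ is compact and holomorphic on $|\lambda|^2<r$, and $1+B(\lambda)$ is not invertible for real $\lambda$. By the analytic Fredholm theorem, it has a kernel everywhere on this disc. So $\mathsf e_\nu(\lambda^2)$ is an eigenvalue of $H_\lambda^\nu$ for complex $\lambda$ as well.

Taking the expectation in a normalized eigenvector and completing the square gives
$$\operatorname{Re}\mathsf e_\nu(\lambda^2)\ge\inf\operatorname{spec}H^\nu_{\operatorname{Re}\lambda}\ge-(\operatorname{Re}\lambda)^2/2\ge-r/2.$$
Since $\mathsf e_\nu(0)=0$, the functions $\mathsf e_\nu$ are locally uniformly bounded on $|\alpha|<r$. Part (a) gives $|c_n(h_\nu)|\le\nu/(4n)$, so $\mathsf e_\nu\to0$ on the unit disc as $\nu\to0$. By Vitali's theorem, $\mathsf e_\nu\to0$ on $|\alpha|<r$.

Now let $1<\alpha<r$. Take a spin state with $\langle\sigma_z\rangle=-1/\alpha$ and $\langle\sigma_x\rangle^2=1-\alpha^{-2}$, tensored with the optimal coherent state. This trial state gives, for every $\nu$,
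$$\mathsf e_\nu(\alpha)\le1-\frac1\alpha-\frac\alpha2\Big(1-\frac1{\alpha^2}\Big)=-\frac{(\alpha-1)^2}{2\alpha}<0 .$$
This contradiction proves the claim. Fix $\nu$ with $R(h_\nu)<r$.

**Step 2: massless models.** For complex $\eta$ with $|\eta|<\nu$, put
$$h^\eta(t)=h_\nu(t)\int_0^1e^{-\eta u|t|}\,du+4\pi\eta\int_0^1ue^{-u|t|}\,du .$$
For $\eta>0$ this is the kernel of the massless model with
$$f(k)^2=\eta\,\mathbf 1_{\{|k|\le1\}}+\frac{\nu}{8\pi\eta|k|}\,\mathbf 1_{\{\nu\le|k|\le\nu+\eta\}},$$
which belongs to the class in (c). Also $h^0=h_\nu$, and $\|h^\eta\|_1\to1$ as $\eta\to0$.

*We claim that $R(h^\eta)<r$ for some arbitrarily small $\eta>0$.* Suppose instead that $R(h^\eta)\ge r$ for all $\eta\in(0,\eta_0]$, where $0<\eta_0<\nu$.

Locally in $\eta$, the functions $h^\eta$ are dominated by a fixed even integrable function. By (5) and (7), $c_n(h^\eta)$ is holomorphic in $\eta$. Hence the functions
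$$u_n(\eta)=\tfrac1n\log^+|r^nc_n(h^\eta)|$$
are continuous and subharmonic. By (a), they are bounded on $|\eta|\le\eta_0$ by a constant $M$ independent of $n$. By assumption, $u_n\to0$ pointwise on $(0,\eta_0]$.

Consider the slit disc $\{|\eta|<\eta_0\}\setminus[0,\eta_0)$. Let $\varpi(\eta)$ be the harmonic measure of its outer circle, seen from $\eta$. Bounding $u_n$ by the harmonic extension of its boundary values and applying Fatou's lemma gives
$$\limsup_n u_n(\eta)\le M\varpi(\eta).$$
The sub-mean inequality on the circle $|\eta|=\varepsilon$ and Fatou's lemma then give
$$\limsup_n u_n(0)\le M\sup_{|\eta|=\varepsilon,\ \eta\ne\varepsilon}\varpi(\eta).$$
The right side tends to $0$ with $\varepsilon$, because $0$ is a regular boundary point of the slit disc. Thus $u_n(0)\to0$, which means $R(h_\nu)\ge r$. This is a contradiction.

The infimum in (c) is therefore at most $r$, for every $r>1$. ∎

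## 6. Cluster tails below $\alpha_c$

Throughout Sections 6 and 7, fix $0<\alpha<\alpha_c$ and put $b=2\alpha\|h\|_1$.

### The discrete model

Given $T>0$ and an integer $n\ge1$, let $\delta=T/n$ and $V=\{-2n,\dots,2n\}$. The edge set $\mathcal E$ consists of:

* a *bond* between $i$ and $i+1$, of weight $w_e=1/\delta$;
* a *chord* between each pair $i<j$, of weight $w_e=2\alpha\delta^2h((j-i)\delta)$.

Neighbouring vertices are joined by both a bond and a chord. Since $h$ is decreasing, the chords at any vertex have total weight at most $b\delta$.

For $F\subset\mathcal E$, the random-cluster measure on sets $\xi\subset F$ of *open* edges is
$$\phi_F(\xi)\propto2^{k(\xi)}\prod_{e\in\xi}w_e,$$
where $k(\xi)$ is the number of clusters of $(V,\xi)$. Write $\phi=\phi_{\mathcal E}$. Let $\phi^\beta$ be $\phi$ with all weights multiplied by $e^\beta$.

We use the following standard properties [19].

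* These measures are *monotonic*: given the states of some edges, the probability that another edge is open increases with those states. They satisfy the FKG inequality, and they increase stochastically with $F$ and with $\beta$.
* Given the states of any other edges, $e$ is open under $\phi_F$ with probability at most $w_e$.
* For $C\subset V$, let $F_C$ be the set of edges of $F$ with no endpoint in $C$. Condition on all edges touching $C$. If those joining $C$ to its complement are closed, the remaining edges have law $\phi_{F_C}$.
* Giving the clusters independent uniform signs produces the Ising model with weight $\prod_{e=xy\in F}(1+w_e\mathbf 1\{\sigma_x=\sigma_y\})$.

We also use the OSSS inequality of Duminil-Copin, Raoufi and Tassion [20], in the form of [12, §2.3].

**(OSSS)** Consider a monotonic measure on $\{0,1\}^A$, with $A$ finite and coordinates $\xi_e$. Let $f_1,f_2$ be $\{0,1\}$-valued, with $f_1$ increasing. If a decision tree computes $f_2$ and queries $e$ with probability $d_e$, then
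$$|\operatorname{Cov}(f_1,f_2)|\le\sum_{e\in A}d_e\operatorname{Cov}(f_1,\xi_e).$$

### The continuum limit

With only the bonds present, each of weight $e^\beta/\delta$, the spins have the law of $\sigma_i=X_{i\delta'}$, where $e^{2\delta'}=1+2e^{-\beta}\delta$. Note that $\delta'/\delta\to e^{-\beta}$ as $n\to\infty$.

Almost surely, $X$ has finitely many jumps on bounded intervals. So for a bounded, piecewise continuous, symmetric $J$ on $[-2T,2T]^2$, convergence of Riemann sums gives
$$\prod_{i<j}\Big(1+2\delta^2J(i\delta,j\delta)\,\mathbf 1\{\sigma_i=\sigma_j\}\Big)\longrightarrow\exp\Big(\frac12\iint J(s,t)\big(1+X_{e^{-\beta}s}X_{e^{-\beta}t}\big)\,ds\,dt\Big) \tag{8}$$
almost surely and boundedly, as $n\to\infty$ with $T$ fixed.

### The tail bound

Let $C_x$ be the vertex set of the cluster of $x$, and let $N_x$ be the number of open chords in that cluster. Put
$$\ell_x=\delta|C_x|,\qquad S_x=1+N_x+b\ell_x .$$

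**Proposition 6.** There are $\theta\in(0,1]$ and $K\ge1$, depending only on $\alpha$ and $h$, with the following property. For every $T$ and all sufficiently large $n$ (depending on $T$),
$$\phi_F[e^{2\theta S_x}]\le K\qquad\text{for all }F\subset\mathcal E,\ x\in V.$$

*Proof.* Since $S_x$ is increasing, it suffices to treat $F=\mathcal E$. Define
$$\pi_\beta(L)=\max_y\phi^\beta\big[\min(1,\ell_y/L)\big].$$
Choose $\tau>0$ with $e^{9\tau}\alpha<\alpha_c$. Choose $a_0\in(0,1/8]$ so small that the numbers $a_k=2^{-k}a_0$ satisfy
$$\sum_{k\ge0}4a_k\log(4/a_k)\le\tau .$$

**Step 1: a bound at one scale.** Let $\beta=3\tau$. Add the factor $\exp(\mu\delta\sum_y\sigma_y)$ to the Ising model associated with $\phi^\beta$. Its magnetization is
$$\langle\sigma_x\rangle=\frac{\phi^\beta[\tanh(\mu\ell_x)\,\Pi]}{\phi^\beta[\Pi]},\qquad\Pi=\prod_{\text{clusters }C}\cosh(\mu\delta|C|).$$
The function $\Pi$ is increasing, since $\cosh(s+t)\ge\cosh s\cosh t$ for $s,t\ge0$. By FKG, $\phi^\beta[\tanh(\mu\ell_x)]\le\langle\sigma_x\rangle$.

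Let $n\to\infty$ along any sequence for which $x\delta$ converges. By (8) and a change of time scale, $\langle\sigma_x\rangle$ converges to a magnetization of the continuum model on a bounded interval, with interaction $e^{3\beta}\alpha\,h(e^\beta(t-s))$ and field $e^\beta\mu$. Since $h(e^\beta t)\le h(t)$, (F3) gives
$$\limsup_{n\to\infty}\ \max_x\phi^\beta[\tanh(\mu\ell_x)]\le m(e^{9\tau}\alpha,e^{3\tau}\mu).$$

As $m^*(e^{9\tau}\alpha)=0$, we can choose $\mu=1/L_0$, independently of $T$, so that the right side is less than $a_0/2$. Using $\min(1,u)\le2\tanh u$, we obtain, for all large $n$,
$$\pi_{3\tau}(L_0)\le a_0. \tag{9}$$

**Step 2: the ghost-field inequality.** Following [12], we show that for all $\beta$, all $L,\eta>0$ and all $x$,
$$\pi_\beta(L)\le a\le\tfrac18\quad\Longrightarrow\quad\phi^{\beta-\eta}(\ell_x\ge L)\le e^{-\eta/(4a)}. \tag{10}$$

Let $\beta'\le\beta$, so that $\pi_{\beta'}(L)\le a$. Independently of $\xi\sim\phi^{\beta'}$, mark each vertex independently with probability $1-e^{-\delta/L}$. The joint law is monotonic. For every $y$, the cluster $C_y$ contains a mark with probability $\phi^{\beta'}[1-e^{-\ell_y/L}]\le a$.

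Let $f_1=\mathbf 1\{\ell_x\ge L\}$, and let $f_2$ indicate that $C_x$ contains a mark. Then
$$\operatorname{Cov}(f_1,f_2)\ge(1-e^{-1}-a)\,\phi^{\beta'}[f_1]\ge\tfrac12\phi^{\beta'}[f_1].$$

Compute $f_2$ by revealing all marks and then exploring the clusters of the marked vertices. Each edge is queried with probability at most $2a$, and the marks are independent of $f_1$. By (OSSS),
$$\tfrac12\phi^{\beta'}[f_1]\le2a\sum_{e\in\mathcal E}\operatorname{Cov}(f_1,\xi_e)=2a\,\frac{d}{d\beta'}\phi^{\beta'}[f_1].$$
Integrating over $\beta'\in[\beta-\eta,\beta]$ gives (10).

**Step 3: iteration.** We have
$$\min(1,\ell/4L)\le\tfrac14\min(1,\ell/L)+\mathbf 1\{\ell\ge L\}.$$
With $\eta=4a\log(4/a)$, (10) therefore shows that $\pi_\beta(L)\le a\le1/8$ implies $\pi_{\beta-\eta}(4L)\le a/2$. Starting from (9) and using the choice of $a_0$, we get $\pi_{2\tau}(4^kL_0)\le a_k$ for all $k$.

Applying (10) with $\eta=\tau$ gives
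$$\phi^\tau(\ell_x\ge4^kL_0)\le\exp\big(-2^k\tau/(4a_0)\big).$$
Hence $\phi^\tau[\ell_x]\le M$ for a constant $M=M(\tau,a_0,L_0)$, and so $\pi_\tau(L)\le M/L$. One more application of (10) yields
$$\phi(\ell_x\ge L)\le e^{-\tau L/(4M)}\qquad(L\ge8M). \tag{11}$$

**Step 4: the number of chords.** Explore $C_x$ by revealing, one at a time, the edges touching the part found so far. Given the past, a chord $e$ is open with probability at most $w_e$. So $2^{\xi_e}e^{-w_e}$ has conditional mean at most $1$, and the product of these factors over the revealed chords is a supermartingale.

At the end, the revealed chords have total weight at most $b\ell_x$. Thus $\phi[2^{N_x}e^{-b\ell_x}]\le1$, and
$$\phi(N_x\ge k)\le\phi(b\ell_x\ge k/2)+(\sqrt e/2)^k .$$
Together with (11), this gives an exponential tail for $S_x$, with constants depending only on $\alpha$ and $h$. ∎

Since $\delta\sum_y\langle\sigma_0\sigma_y\rangle=\phi[\ell_0]\le M$ in zero field, letting $n\to\infty$ and then $T\to\infty$ gives
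$$\int G_{\alpha,0}(t)\,dt\le M<\infty. \tag{12}$$

## 7. Proof of Theorem 2(a)

Take $T,n$ as in Proposition 6, and set
$$\varepsilon=\theta/8,\qquad r=\theta^2/(32K),\qquad q_e=\min(1,w_e).$$
Give each chord a complex number $\zeta_e$ with $|\zeta_e-1|\le r$, and put $\zeta_e=1$ on bonds. Write $\zeta^\xi=\prod_{e\in\xi}\zeta_e$. Define
$$\mathcal Z_F(\zeta)=\sum_{\sigma\in\{\pm1\}^V}\ \prod_{e=xy\in F}\big(1+\zeta_ew_e\mathbf 1\{\sigma_x=\sigma_y\}\big),\qquad Q_F=\frac{\mathcal Z_F(\zeta)}{\mathcal Z_F(1)}=\phi_F[\zeta^\xi].$$

**Proposition 7.** For every $F\subset\mathcal E$ we have $Q_F\neq0$, and
$$\Big|\frac{Q_F}{Q_{F\setminus e}}-1\Big|\le\varepsilon q_e\qquad\text{for all }e\in F. \tag{13}$$

*Proof.* We use induction on $|F|$, starting from $Q_\emptyset=1$. Since $\varepsilon q_e<1$, it suffices to prove (13). Fix $e=xy\in F$.

**Step 1: the cost of deleting a cluster.** Let $F'$ be an edge set such that the proposition holds for all its subsets. Let $C=C_x$ be the cluster of $x$ in any configuration, with size $S_x$. We claim that
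$$|Q_{F'_C}/Q_{F'}|\le e^{\theta S_x/2}. \tag{14}$$

Delete from $F'$, one at a time, the chords touching $C$ and the bonds with exactly one endpoint in $C$. The remaining edges inside $C$ are bonds. They are independent of the other edges and have $\zeta=1$, so the resulting value of $Q$ is $Q_{F'_C}$.

The deleted chords have total weight at most $b\ell_x$. The maximal integer intervals of $C$ are connected to each other by open chords, so there are at most $N_x+1$ of them. Hence at most $2(N_x+1)$ bonds are deleted.

The sum of $q_{e'}$ over the deleted edges is thus at most $2S_x$. By (13), each deletion multiplies $|Q|$ by at most $(1-\varepsilon q_{e'})^{-1}\le e^{2\varepsilon q_{e'}}$. Since $4\varepsilon=\theta/2$, this proves (14).

**Step 2: a coupling.** We couple
$$\xi\sim\phi_F(\cdot\mid e\text{ open}),\qquad\xi'\sim\phi_F(\cdot\mid e\text{ closed})=\phi_{F\setminus e}.$$
Reveal, one at a time, the edges touching the part of the $\xi$-cluster of $x$ found so far. Sample each such edge in both configurations from its conditional law given the revealed edges, using a common uniform variable. By monotonicity, $\xi'\subset\xi$ on the revealed edges.

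At the end, exactly the edges touching $C=C_x(\xi)$ have been revealed. Those joining $C$ to its complement are closed in both configurations. So in both, the remaining edges have conditional law $\phi_{F_C}$.

Let $\xi_C\supset\xi_C'$ be the sets of open edges inside $C$, and let $\mathbf E$ denote expectation in the coupling. Then
$$Q_F-Q_{F\setminus e}=\phi_F(e\text{ open})\ \mathbf E\big[(\zeta^{\xi_C}-\zeta^{\xi'_C})\,Q_{F_C}\big].$$

**Step 3: the estimate.** Evaluate $N_x$ and $S_x$ in $\xi$. Since $r\le\theta/4$,
$$|\zeta^{\xi_C}-\zeta^{\xi_C'}|\le(1+r)^{N_x}-1\le rS_xe^{rS_x}\le\frac{4r}\theta e^{\theta S_x/2}.$$
By the induction hypothesis, (14) applies to $F'=F\setminus e$, and $F'_C=F_C$. Therefore
$$\Big|\frac{Q_F}{Q_{F\setminus e}}-1\Big|\le\frac{4r}\theta\,\phi_F\big[\mathbf 1\{e\text{ open}\}\,e^{\theta S_x}\big]. \tag{15}$$

The expectation in (15) is at most $K$ by Proposition 6. It is also at most $w_eK$. Indeed, opening $e$ multiplies the weight of a configuration by at most $w_e$, and the new value of $S_x$ is at most the old value of $S_x+S_y$. So the expectation is at most $w_e\,\phi_F[e^{\theta(S_x+S_y)}]$, which is at most $w_eK$ by Cauchy–Schwarz.

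Hence the right side of (15) is at most $4rKq_e/\theta=\varepsilon q_e$. ∎

Choose an open disc $D$ centred at $\sqrt\alpha$ or $-\sqrt\alpha$, so small that $|\lambda^2/\alpha-1|<r$ on $D$. Then $\bar\lambda^2/\alpha$ and $|\lambda|^2/\alpha$ also lie within $r$ of $1$. The disc does not depend on $T$ or $n$. We check the two hypotheses of Lemma 3 on $D$.

**No zeros.** Let $F$ consist of all bonds and the chords within $\{1,\dots,n\}$. Put $\zeta_e=\lambda^2/\alpha$ on chords. By (8) with $\beta=0$,
$$Q_F\longrightarrow\exp\Big(\frac{\lambda^2-\alpha}2\iint_{[0,T]^2}h(t-s)\,ds\,dt\Big)\frac{Z_T(\lambda^2)}{Z_T(\alpha)}\qquad(n\to\infty).$$
The functions $Q_F$ are polynomials in $\lambda$, locally bounded uniformly in $n$, so the convergence is locally uniform. They have no zeros in $D$ by Proposition 7, and the limit equals $1$ at the centre. By Hurwitz's theorem, $Z_T(\lambda^2)\ne0$ on $D$.

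**Boundedness of $\Psi_T$.** Fix $\lambda\in D$. Let $F^+$ be the set of all edges within $\{-n+1,\dots,n\}$. On its chords put $\zeta_{ij}=\lambda(i\delta)\lambda(j\delta)/\alpha$. Let $F^-$ be $F^+$ without the crossing chords, that is, the chords $xy$ with $x\le0<y$. By (8) and (3),
$$\frac{\mathcal Z_{F^+}(\zeta)}{\mathcal Z_{F^-}(\zeta)}\exp\Big(-\frac12\sum_{e\text{ crossing}}\zeta_ew_e\Big)\longrightarrow\|\Psi_T(\lambda)\|^2. \tag{16}$$

Add the crossing chords to $F^-$ one at a time. Adding $e=xy$ to a set $F$ multiplies $\mathcal Z_F(\zeta)$ by
$$1+\tfrac12\zeta_ew_e\Big(1+\frac{\phi_F[\mathbf 1\{y\in C_x\}\zeta^\xi]}{Q_F}\Big).$$
Condition on the cluster of $x$ and use (14). This gives
$$\Big|\frac{\phi_F[\mathbf 1\{y\in C_x\}\zeta^\xi]}{Q_F}\Big|\le\phi_F\big[\mathbf 1\{y\in C_x\}e^{\theta S_x}\big]\le\Gamma(y-x),$$
where $\Gamma(k)=\phi[\mathbf 1\{k\in C_0\}e^{\theta S_0}]$. The second inequality holds because the observable is increasing and the translate of $F$ by $-x$ is a subset of $\mathcal E$.

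On crossing chords, $0<\zeta_e=|\lambda|^2/\alpha\le2$. So the modulus of the left side of (16) is at most
$$\exp\sum_{xy\text{ crossing}}w_{xy}\Gamma(y-x).$$
There are at most $k$ crossing chords of length $k$. By (1), the exponent is at most
$$2\alpha\delta\sum_{k\ge1}k\delta\,h(k\delta)\,\Gamma(k)\le\frac b2\,\phi[\ell_0e^{\theta S_0}]\le\frac12\phi[S_0e^{\theta S_0}]\le\frac K{2\theta}.$$
Thus $\|\Psi_T(\lambda)\|^2\le e^{K/(2\theta)}$ for all $T$ and all $\lambda\in D$.

Lemma 3 now applies near every nonzero point of $(-\sqrt{\alpha_c},\sqrt{\alpha_c})$, and Theorem 1(b) covers $\lambda=0$. The local extensions agree on the real axis, so they agree on overlaps. Together with (12), this proves Theorem 2(a). ∎

## 8. Proof of Theorem 2(b)

Let $\alpha_c<\alpha_1<\alpha_2=\lambda^2$.

**Long-range order.** Let $p_T(\alpha,\mu)$ be $T^{-1}$ times the logarithm of the normalizing constant of $\langle\cdot\rangle_{[0,T],\alpha,\mu}$. Then $|p_T(\alpha,\mu)-p_T(\alpha,0)|\le\mu$. By (F3), stationarity and dominated convergence,
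$$\partial_\alpha p_T(\alpha,\mu)=\frac1{2T}\iint_{[0,T]^2}h(t-s)\langle X_sX_t\rangle_{[0,T],\alpha,\mu}\,ds\,dt\longrightarrow\frac12\int h\,G_{\alpha,\mu}.$$
These derivatives are uniformly bounded. Integrating in $\alpha$ therefore gives
$$\int_{\alpha_1}^{\alpha_2}\!\!\int h(t)\big(G_{\alpha,\mu}(t)-G_{\alpha,0}(t)\big)\,dt\,d\alpha\le4\mu .$$

For $\alpha\in[\alpha_1,\alpha_2]$ and $\mu>0$, (F3) gives
$$G_{\alpha,\mu}\ge\max\big(G_{\alpha,0},\,m^*(\alpha_1)^2\big),\qquad G_{\alpha,0}\le G_{\alpha_2,0}.$$
Consequently,
$$(\alpha_2-\alpha_1)\int h(t)\big(m^*(\alpha_1)^2-G_{\alpha_2,0}(t)\big)_+\,dt\le4\mu .$$
Let $\mu\downarrow0$. Since $h>0$ everywhere,
$$G_{\lambda^2,0}(t)\ge m^*(\alpha_1)^2>0\qquad\text{for almost every }t. \tag{17}$$

**No ground state.** Suppose that $H_\lambda$ has a normalized ground state $\psi$. By (F2), it is unique, and $e^{-T(H_\lambda-E(\lambda))}\Omega$ converges to a nonzero multiple of $\psi$. By (F1),
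$$G_{\lambda^2,0}(t)=\langle\sigma_x\psi,e^{-t(H_\lambda-E(\lambda))}\sigma_x\psi\rangle\longrightarrow|\langle\psi,\sigma_x\psi\rangle|^2\qquad(t\to\infty).$$
The unitary $\sigma_z(-1)^{d\Gamma(1)}$ commutes with $H_\lambda$ and anticommutes with $\sigma_x$. By uniqueness, $\psi$ is an eigenvector of this unitary, so $\langle\psi,\sigma_x\psi\rangle=0$. This contradicts (17). ∎

## References

1. A. Abdesselam, *The ground state energy of the massless spin-boson model*, Ann. Henri Poincaré 12 (2011); arXiv:1005.4366.
2. D. Hasler, I. Herbst, *Ground states in the spin boson model*, Ann. Henri Poincaré 12 (2011); arXiv:1003.5923.
3. V. Bach, M. Ballesteros, M. Könenberg, L. Menrath, *Existence of ground state eigenvalues for the spin-boson model with critical infrared divergence and multiscale analysis*, arXiv:1605.08348.
4. D. Hasler, B. Hinrichs, O. Siebert, *On existence of ground states in the spin boson model*, Commun. Math. Phys. 388 (2021); and *Correlation bound for a one-dimensional continuous long-range Ising model*, arXiv:2104.03013.
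5. D. Hasler, B. Hinrichs, O. Siebert, *FKN formula and ground state energy for the spin boson model with external magnetic field*, arXiv:2106.08659.
6. V. Betz, B. Hinrichs, M. N. Kraft, S. Polzer, *On the Ising phase transition in the infrared-divergent spin boson model*, arXiv:2501.19362.
7. S. Ott, *Weak mixing and analyticity of the pressure in the Ising model*, arXiv:1905.12928.
8. M. E. Fisher, *Critical temperatures of anisotropic Ising lattices II*, Phys. Rev. 162 (1967).
9. V. Patel, G. Regts, A. Stam, *A near-optimal zero-free disk for the Ising model*, arXiv:2311.05574.
10. T. Miao, *Near-linear-time sampling of the ferromagnetic Ising model at the tree uniqueness threshold*, arXiv:2611.04786.
11. H. Spohn, *Ground state(s) of the spin-boson Hamiltonian*, Commun. Math. Phys. 123 (1989).
12. T. Hutchcroft, *New critical exponent inequalities for percolation and the random cluster model*, arXiv:1901.10363.
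13. M. V. Menshikov, *Coincidence of critical points in percolation problems*, Soviet Math. Dokl. 33 (1986).
14. J. L. Lebowitz, *Coexistence of phases in Ising ferromagnets*, J. Stat. Phys. 16 (1977).
15. R. L. Dobrushin, *Estimates of semi-invariants for the Ising model at low temperatures*, Amer. Math. Soc. Transl. (2) 177 (1996).
16. J. van den Berg, C. Maes, *Disagreement percolation in the study of Markov fields*, Ann. Probab. 22 (1994).
17. S. Shao, K. Shi, *Coupling independence implies zero-freeness*, arXiv:2610.12456.
18. T. Kato, *Perturbation Theory for Linear Operators*, Springer, Chapters VII and IX.
19. G. Grimmett, *The Random-Cluster Model*, Springer, 2006, Chapters 1–3.
20. H. Duminil-Copin, A. Raoufi, V. Tassion, *Sharp phase transition for random-cluster and Potts models via decision trees*, Ann. of Math. 189 (2019).
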